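\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fC}{\mathfrak C}
\newcommand{\flex}{\mathrm{flex}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\bs}{\mathbin{\natural}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Universal Weinstein manifolds]{Universal Weinstein manifolds and the non-existence of pushouts of Weinstein domains\\[1ex]
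Variétés de Weinstein universelles et inexistence de sommes amalgamées de domaines de Weinstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D35; Secondary 53D37, 57R17.}
\keywords{Weinstein manifold, Weinstein cobordism, universal manifold, wrapped Fukaya category}
\maketitle

\begin{abstract}
Let $W$ be a Weinstein domain of dimension at least six. We construct a Weinstein structure on the interior of $W$ which contains, as an open subset, every Weinstein manifold in its almost symplectomorphism class, whether of finite or of infinite type. It is homogeneous, and an extension property determines it up to symplectomorphism. We also show that two Weinstein domains need not have a best common enlargement: the category of Weinstein domains and smoothly trivial cobordisms lacks pushouts in every almost symplectomorphism class, and in some classes it even lacks least upper bounds. These results answer two questions of Lazarev.
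\end{abstract}
\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Soit $W$ un domaine de Weinstein de dimension au moins six. Nous construisons sur l'intérieur de $W$ une structure de Weinstein qui contient, comme ouvert, toute variété de Weinstein de la même classe presque symplectique, de type fini ou non. Elle est homogène, et une propriété d'extension la caractérise à symplectomorphisme près. Nous montrons aussi que les sommes amalgamées, et même les bornes supérieures, n'existent pas toujours dans la catégorie des domaines de Weinstein. Ceci répond à deux questions de Lazarev.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Weinstein manifold} is an exact symplectic manifold whose Liouville vector field is complete and gradient-like for an exhausting Morse function. It is of \emph{finite type} if that function has finitely many critical points, and its regular sublevel sets are \emph{Weinstein domains}. These notions were introduced by Y. Eliashberg and M. Gromov \cite{EG} as symplectic counterparts of Stein manifolds and domains. In \cite{Maximal}, O. Lazarev organised Weinstein domains into a category whose morphisms are Weinstein cobordisms, and began the study of its largest objects.

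In this article we determine how far Weinstein structures can be merged into a common one. By an \emph{almost Weinstein domain} we mean a compact connected almost complex $2n$-manifold $(W,J)$ with a handle decomposition without handles of index larger than $n$. Two manifolds are \emph{almost symplectomorphic} if some diffeomorphism matches their almost complex structures up to homotopy. A \emph{Weinstein embedding} is an exact symplectic open embedding whose restriction to each regular sublevel set is, up to deformation, the inclusion of a Weinstein subdomain; see Definition \ref{dfn:morphism}. When the topology is prescribed we prove the following.

\begin{thm}\label{main}
Let $(W,J)$ be an almost Weinstein domain of dimension $2n\ge 6$. There is a Weinstein manifold $U(W,J)$, almost symplectomorphic to the interior of $W$, such that every Weinstein manifold which is almost symplectomorphic to the interior of $W$ admits a Weinstein embedding into $U(W,J)$. The embedding can be chosen to be a homotopy equivalence.
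\end{thm}

For example, for $n\ge3$ one Weinstein structure on $\R^{2n}$ contains all the others. If the topology is left free, dimension four is allowed too.

\begin{thm}\label{main-free}
For every $n\ge 2$ there is a connected $2n$-dimensional Weinstein manifold $U(n)$ into which every $2n$-dimensional Weinstein manifold admits a Weinstein embedding.
\end{thm}

\begin{rem}
The manifolds we construct are not of finite type (Proposition \ref{infinite type}). Lazarev also asks whether a single Weinstein \emph{domain} can contain all domains of its almost symplectomorphism class. We do not settle that question.
\end{rem}

Exotic Weinstein structures on Euclidean space were found by P. Seidel and I. Smith \cite{SS} and by M. McLean \cite{McLean}. In high dimension M. Abouzaid and Seidel \cite{AS} produced uncountably many of infinite type. The closest earlier result to Theorem \ref{main} is \cite[Corollary 1.3]{Maximal}, which gives a Weinstein manifold containing all Weinstein \emph{domains} of a given class. It is obtained by enumerating those domains, and the manifolds of infinite type cannot be enumerated. The existence of a manifold containing all of them is left open in \cite[Section 3]{Maximal}, and Theorem \ref{main} answers this question. Containing all domains does not in general imply containing all manifolds: see Proposition \ref{sum}. A smooth analogue of Theorem \ref{main} is the universal $\R^4$ of M. Freedman and L. Taylor \cite{FT}.

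Our construction involves infinitely many choices, but the outcome is canonical. Call an embedding of a Weinstein domain into $U(n)$ \emph{admissible} if, up to deformation, it is the inclusion of a Weinstein subdomain. For $U(W,J)$ we ask in addition that the complementary cobordism be smoothly trivial.

\begin{thm}\label{homogeneous}
The manifolds $U(W,J)$ and $U(n)$ can be chosen to have the extension property of Definition \ref{dfn:rich}, and this determines them up to exact symplectomorphism. Moreover, any two admissible exact embeddings of the same Weinstein domain then differ by an exact symplectomorphism of the ambient manifold.
\end{thm}

The finite step of the construction is Lazarev's \emph{stacking}, which completes a diagram $W_1\leftarrow W_0\to W_2$ of Weinstein cobordisms to a commutative square. In \cite[Section 1.1]{Maximal} he asks whether there is a best such square, that is, whether pushouts exist. Let $\fW(W,J)$ be the category of Weinstein domains almost symplectomorphic to $(W,J)$, with smoothly trivial Weinstein cobordisms as morphisms. Let $\fW(n)$ be the category of all $2n$-dimensional Weinstein domains and all Weinstein cobordisms.

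\begin{thm}\label{no pushouts}
Let $W$ be a connected Weinstein domain of dimension $2n\ge6$, and $J$ a compatible almost complex structure. There is a morphism $a\colon W\to A$ in $\fW(W,J)$ such that the diagram $A\xleftarrow{a}W\xrightarrow{a}A$ has no pushout, either in $\fW(W,J)$ or in $\fW(n)$. This remains true if uniqueness is dropped from the universal property.
\end{thm}

One might still hope for a smallest domain containing two given ones, without any commutativity requirement. This fails as well. Write $A\le B$ if there is a morphism $A\to B$ in $\fW(W,J)$, and denote boundary connected sum by $\natural$.

\begin{thm}\label{no joins}
For $n\ge5$ and $W=D^*S^n\bs D^*S^n$, there are two objects of $\fW(W,J)$ which have no least upper bound for $\le$.
\end{thm}

\subsection{Comparison of categories}
In \cite{Maximal} morphisms are cobordisms up to Weinstein homotopy. We identify two morphisms as soon as the embeddings they induce are isotopic through conformally exact embeddings. Homotopic cobordisms induce isotopic embeddings, so our relation is possibly coarser. This suits Theorems \ref{main} and \ref{main-free}, which concern actual embeddings. It does not weaken the negative results. The test squares in the proof of Theorem \ref{no pushouts} already commute up to Weinstein homotopy, and Theorem \ref{no joins} involves only the existence of morphisms.

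\subsection{Strategy of the proofs}
We build a tower of Weinstein domains with the following property: whenever a domain embeds admissibly in the tower, the embedding extends over every allowed cobordism attached to that domain. This is the method of R. Fraïssé \cite{Fraisse}, in the categorical form described by W. Kubiś \cite{Kubis}, with stacking as the amalgamation property. Countably many extension problems suffice to obtain the property. An arbitrary Weinstein manifold can then be embedded one sublevel set at a time, which proves Theorem \ref{main-free}.

For Theorem \ref{main} only smoothly trivial cobordisms may be used in the tower, while the sublevel sets of a Weinstein structure on the interior of $W$ can have complicated topology. We complete each sublevel set to a copy of $W$ by flexible handles. Then we show that the completed domains are linked by smoothly trivial cobordisms, compatibly with the original inclusions.

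The negative results use wrapped Fukaya categories. For Theorem \ref{no pushouts} the main point is that the subcategory generated by the cocores of a cobordism depends only on the isotopy class of the corresponding embedding. We deduce this from the decomposition of a Lagrangian into cocores due to B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko \cite{CDGG}. For Theorem \ref{no joins} we use the prime-localised subdomains of Lazarev and Z. Sylvan \cite{LS}.

Section \ref{sec:setup} fixes the definitions and states the flexibility results we need. Section \ref{sec:towers} constructs the towers and proves Theorem \ref{homogeneous}. Section \ref{sec:embedding} proves Theorems \ref{main} and \ref{main-free}. Section \ref{sec:kernels} contains the Floer theoretic preparation, and Section \ref{sec:pushouts} proves Theorems \ref{no pushouts} and \ref{no joins}.

\section{Geometric setup}\label{sec:setup}
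In this section we make the two categories precise. Our general reference is \cite{CE}. All symplectic manifolds have the same dimension $2n\ge4$.

\subsection{Weinstein domains and cobordisms}
A \emph{Weinstein cobordism} is a compact cobordism $E$ with a Liouville form $\lambda$ and a Morse function having $\partial_-E$ and $\partial_+E$ as regular level sets. The Liouville vector field is required to be gradient-like, to point inwards along $\partial_-E$ and to point outwards along $\partial_+E$. A Weinstein domain is the case $\partial_-E=\emptyset$; it may be disconnected or empty. Weinstein homotopies allow births and deaths of critical points.

A \emph{deformation equivalence} $e\colon A\simeq B$ is a diffeomorphism together with a Weinstein homotopy from the structure of $A$ to the pullback of that of $B$. A deformation equivalence between cobordisms with the same negative end is \emph{relative} if, near that end, the diffeomorphism is the identity and the Liouville form changes only by constant factors.

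Given a contactomorphism $\partial A\cong\partial_-E$, we form the \emph{concatenation} $A\circ E$. We multiply the Liouville form of $E$ by a large constant and insert a piece of the symplectisation of $\partial A$ between the two. Then $A$, with its original Liouville form, is a sublevel set of $A\circ E$. Different choices give results which are deformation equivalent relative to $A$. The construction also works in families. Thus, by Gray's theorem, a deformation equivalence $e\colon A\simeq B$ and a cobordism $E$ attached to $\partial B$ give a concatenation $A\circ E$ and a deformation equivalence
\[
\tilde e\colon A\circ E\simeq B\circ E
\]
which restricts to $e$ on a sublevel set.

\subsection{Exact embeddings}
An embedding $f\colon(A,\lambda_A)\to(N,\lambda_N)$ is \emph{conformally exact with factor} $c>0$ if $f^*\lambda_N-c\lambda_A$ is exact. It is \emph{exact} if $c=1$. Isotopies of embeddings are always through conformally exact ones, with varying factor. We write $\psi_t$ for a Liouville flow and $\widehat A$ for the completion of $A$.

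\begin{lemma}\label{extension}
Let $A$ be a Weinstein domain and let $N$ be an exact symplectic manifold with complete Liouville flow. If $f_t\colon A\to N$ is an isotopy with factors $c_t$, then the embeddings $g_t=\psi_{-\log c_t}\circ f_t$ are exact, and $g_1=h\circ g_0$ for a compactly supported Hamiltonian diffeomorphism $h$ of $N$.
\end{lemma}
\begin{proof}
The first assertion follows from $\psi_s^*\lambda_N=e^s\lambda_N$. Let $X_t$ be the vector field on $g_t(A)$ generating $g_t$. The form
\[
\tfrac{d}{dt}g_t^*\lambda_N=g_t^*\big(\iota_{X_t}d\lambda_N+d(\lambda_N(X_t))\big)
\]
is exact, so $X_t$ is Hamiltonian on the compact domain $g_t(A)$. Extend its Hamiltonian function to $N$ with compact support.
\end{proof}

Let $\fL$ be the category whose objects are Weinstein domains and whose morphisms are isotopy classes of conformally exact embeddings.

\begin{lemma}\label{transport}
A deformation equivalence $e\colon B\simeq B'$, with homotopy $\lambda_t$, determines an isomorphism $[e]\colon B\to B'$ in $\fL$. If $g_t\colon A\to(B,\lambda_t)$ is a smooth family of conformally exact embeddings, then $[g_1]=[e]\circ[g_0]$.
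\end{lemma}
\begin{proof}
Let $\widehat B_t$ be the completion of $(B,\lambda_t)$. By \cite[Proposition 11.8]{CE} there is a smooth family of exact symplectomorphisms $h_t\colon\widehat B_0\to\widehat B_t$, cylindrical at infinity, with $h_0=\mathrm{id}$. Define $[e]$ as the class of $\psi_{-T}\circ h_1|_B$ for large $T$. The same construction applied to $h_1^{-1}$ gives its inverse. The family $h_1h_t^{-1}g_t$ is an isotopy in $\widehat B_1$ from $h_1g_0$ to $g_1$. The negative Liouville flow pushes this isotopy into $B'$.
\end{proof}

Denote by $\inc$ the class of the inclusion of a sublevel set. Lemma \ref{transport} gives
\begin{equation}\label{natural}
[\tilde e]\circ\inc=\inc\circ[e].
\end{equation}
It also gives $[e]\circ\inc=\inc$ when $e\colon A\circ E\simeq A\circ E'$ comes from a relative deformation equivalence of cobordisms.

\subsection{Weinstein morphisms}
\begin{dfn}\label{dfn:morphism}
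A morphism $A\to B$ of $\fL$ is \emph{Weinstein} if it equals $[e]\circ\inc$ for a Weinstein cobordism $E$ and a deformation equivalence $e\colon A\circ E\simeq B$. It is a \emph{concordance} if $E$ can be taken smoothly trivial.

An exact embedding $V\to U$ of Weinstein manifolds is a \emph{Weinstein embedding} if its restriction to each regular sublevel set of $V$ represents a Weinstein morphism into some regular sublevel set of $U$.
\end{dfn}

By \eqref{natural}, Weinstein morphisms are closed under composition, and so are concordances. The same equation shows that two composable Weinstein morphisms become, after deformation equivalences, inclusions $A\subset A\circ E\subset A\circ E\circ E'$.

We let $\fW(n)$ be the category of all Weinstein domains and Weinstein morphisms. For $n\ge3$ we let $\fW(W,J)$ be the category of Weinstein domains almost symplectomorphic to $(W,J)$ and concordances.

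\subsection{Flexible structures and stacking}
The \emph{formal class} of a Weinstein cobordism is the homotopy class of its symplectic form among nondegenerate two-forms, relative to a neighbourhood of the negative end. We use the following three results.

\begin{thm}[{\cite[Chapters 13 and 14]{CE}}]\label{h-principle}
Let $n\ge3$, and let $E$ be a cobordism built on $\partial_-E$ from handles of index at most $n$. Fix a Weinstein structure near $\partial_-E$ and a nondegenerate two-form on $E$ extending its symplectic form. Then the Weinstein structure extends to a flexible one on $E$ in that formal class. The extension is unique up to relative deformation equivalence.
\end{thm}

We write $E_\flex$ for the flexible structure in the formal class of $E$.

\begin{thm}[{\cite[Section 3]{Simplifying}}]\label{simplify}
If $n\ge3$, every Weinstein cobordism $E$ is relatively deformation equivalent to $E_\flex\circ T$ for a smoothly trivial Weinstein cobordism $T$.
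\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Maximal}}]\label{stacking}
If $E_1$ and $E_2$ are Weinstein cobordisms with the same negative end, there are Weinstein cobordisms $C_1$ and $C_2$ such that $E_1\circ C_1$ and $E_2\circ C_2$ are relatively deformation equivalent. If $n\ge3$ and $E_1,E_2$ are smoothly trivial, then $C_1,C_2$ can be taken smoothly trivial.
\end{thm}

\section{Rich towers}\label{sec:towers}
In this section $\fC$ is either $\fW(n)$ or $\fW(W,J)$. In the first case all Weinstein cobordisms are \emph{allowed}, and in the second only the smoothly trivial ones. In both cases there is an object $O$ with a morphism to every object. It is the empty domain in the first case. In the second it is the flexible structure on $(W,J)$, by Theorems \ref{h-principle} and \ref{simplify}.

\subsection{Amalgamation and countability}
\begin{lemma}\label{amalgam}
Given morphisms $b\colon A\to B$ and $c\colon A\to C$ of $\fC$, there are an allowed cobordism $E$ attached to $\partial B$ and a morphism $g\colon C\to B\circ E$ of $\fC$ such that $g\circ c=\inc\circ b$.
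\end{lemma}
\begin{proof}
Write $b=[e_1]\circ\inc$ and $c=[e_2]\circ\inc$, with $e_1\colon A\circ E_1\simeq B$ and $e_2\colon A\circ E_2\simeq C$. Theorem \ref{stacking} gives allowed cobordisms $C_1,C_2$ and a deformation equivalence
\[
s\colon A\circ E_2\circ C_2\simeq A\circ E_1\circ C_1
\]
with $[s]\circ\inc=\inc$ on $A$. (If $A$ is empty, take the disjoint union.) Let $E$ be $C_1$, attached to $\partial B$ by means of $e_1$, and put $g=[\tilde e_1]\circ[s]\circ\inc\circ[e_2]^{-1}$. The required identity follows from \eqref{natural}.
\end{proof}

\begin{lemma}\label{countable}
For each object $A$ of $\fC$ there is a sequence of morphisms $a_j\colon A\to A_j$ of $\fC$, $j\in\N$, such that every morphism of $\fC$ with source $A$ equals $[e]\circ a_j$ for some $j$ and some deformation equivalence $e$.
\end{lemma}
\begin{proof}
Up to relative deformation equivalence, a Weinstein cobordism is obtained by attaching finitely many standard handles. Each attachment is determined by the isotopy class of a framed isotropic embedding of a sphere into a closed contact manifold. The space of such embeddings is second countable and locally path connected, so it has countably many path components. Hence there are countably many cobordisms with negative end $\partial A$, up to relative deformation equivalence. Take the inclusions $A\subset A\circ E$, with $E$ running over representatives of the allowed classes.
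\end{proof}

\subsection{The extension property}
A \emph{tower} in $\fC$ is a Weinstein manifold $U$ with an exhaustion by regular sublevel sets $U_0\subset U_1\subset\cdots$, which are objects of $\fC$ separated by allowed cobordisms. A conformally exact embedding of an object $A$ into $U$ is \emph{admissible} if it represents a morphism $A\to U_k$ of $\fC$ for some $k$. It then does so for all larger $k$. Since an isotopy has compact image, an embedding which is isotopic in $U$ to an admissible one is admissible.

\begin{dfn}\label{dfn:rich}
A tower $U$ is \emph{rich} if, for every admissible $f\colon A\to U$ and every morphism $a\colon A\to A'$ of $\fC$, there is an admissible $f'\colon A'\to U$ such that $f'\circ a$ is isotopic to $f$.
\end{dfn}

\begin{prop}\label{existence}
There is a rich tower in $\fC$.
\end{prop}
\begin{proof}
Fix a surjection $m\mapsto(k(m),j(m))$ from $\N$ to $\N\times\N$ with $k(m)\le m$. Put $U_0=O$. As soon as $U_k$ has been constructed, choose morphisms $a_{k,j}\colon U_k\to A_{k,j}$ as in Lemma \ref{countable}.

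Suppose that $U_0,\dots,U_m$ have been constructed, and let $(k,j)=(k(m),j(m))$. Apply Lemma \ref{amalgam} to $\inc\colon U_k\to U_m$ and $a_{k,j}$. We obtain $U_{m+1}=U_m\circ E_m$ and a morphism
\begin{equation}\label{task}
g_{k,j}\colon A_{k,j}\to U_{m+1}\quad\text{with}\quad g_{k,j}\circ a_{k,j}=\inc.
\end{equation}
In forming the concatenation, we make the inserted piece of symplectisation so long that every Liouville trajectory needs time at least one to cross it. We also arrange that the Morse function increases by at least one across it. Then the Liouville vector field of $U=\bigcup U_m$ is complete and the Morse function is exhausting. Thus $U$ is a tower.

Now let $f\colon A\to U_k$ and $a\colon A\to A'$ be morphisms of $\fC$. Lemma \ref{amalgam} gives $g\colon A'\to U_k\circ E$ with $g\circ a=\inc\circ f$. The inclusion of $U_k$ in $U_k\circ E$ equals $[e]\circ a_{k,j}$ for some $j$ and $e$. By \eqref{task}, the morphism $f'=g_{k,j}\circ[e]^{-1}\circ g$ satisfies $f'\circ a=\inc\circ f$.
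\end{proof}

Completeness of the Liouville flow turns extension up to isotopy into extension on the nose.

\begin{lemma}\label{strict}
Let $U$ be rich, let $f\colon A\to U$ be exact and admissible, and let $a\colon A\to A'$ be an exact embedding representing a morphism of $\fC$. Then there is an exact admissible embedding $f'\colon A'\to U$ with $f'\circ a=f$.
\end{lemma}
\begin{proof}
Take $f'$ as in Definition \ref{dfn:rich} and compose it with the Liouville flow to make it exact. Then $f'\circ a$ and $f$ are isotopic and both exact. By Lemma \ref{extension} there is a Hamiltonian diffeomorphism $h$ with $h\circ f'\circ a=f$. Replace $f'$ by $h\circ f'$.
\end{proof}

We define $U(W,J)$ and $U(n)$ to be rich towers in $\fW(W,J)$ and $\fW(n)$ respectively. The first is the union of $U_0$ and infinitely many smoothly trivial cobordisms. It is therefore $U_0$ with an open collar attached, and so it is almost symplectomorphic to $\Int W$. The second is connected. Indeed, each $U_k$ is made connected by attaching one-handles, so by Lemma \ref{strict} it lies in a connected subset of $U(n)$.

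\subsection{Proof of Theorem \ref{homogeneous}}
The following is a back and forth argument. Symplectomorphisms are built from interleaved exhaustions in a similar way in \cite{EG}.

\begin{prop}\label{back and forth}
Let $U$ and $U'$ be rich towers in $\fC$, and let $f\colon A\to U$ and $f'\colon A\to U'$ be exact and admissible. Then there is an exact symplectomorphism $\Phi\colon U\to U'$ with $\Phi\circ f=f'$.
\end{prop}
\begin{proof}
Choose $k_1$ such that $f$ represents a morphism $A\to U_{k_1}$ of $\fC$. Lemma \ref{strict} in $U'$ gives an exact admissible $G_1\colon U_{k_1}\to U'$ with $G_1\circ f=f'$.

Put $l_0=0$, and suppose that $G_i\colon U_{k_i}\to U'$ has been constructed. Choose $l_i>l_{i-1}$ such that $G_i$ represents a morphism into $U'_{l_i}$. Lemma \ref{strict} in $U$, applied to the inclusion of $U_{k_i}$ and to $a=G_i$, gives an exact admissible $H_i\colon U'_{l_i}\to U$ such that $H_i\circ G_i$ is the inclusion. In the same way we find $k_{i+1}>k_i$ and an exact admissible $G_{i+1}\colon U_{k_{i+1}}\to U'$ such that $G_{i+1}\circ H_i$ is the inclusion.

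On $U_{k_i}$ we have $G_{i+1}=G_{i+1}H_iG_i=G_i$, and likewise $H_{i+1}$ extends $H_i$. The unions $\Phi=\bigcup G_i$ and $\bigcup H_i$ are mutually inverse. The closed form $\Phi^*\lambda_{U'}-\lambda_U$ is exact on every $U_{k_i}$. It therefore has no periods and is exact.
\end{proof}

The object $O$ has an exact admissible embedding into every tower. Taking $A=O$ proves the uniqueness statement of Theorem \ref{homogeneous}, and taking $U'=U$ proves the homogeneity statement. The next section shows that these rich towers are the manifolds required by Theorems \ref{main} and \ref{main-free}.

\section{Embedding Weinstein manifolds}\label{sec:embedding}

\subsection{Proof of Theorem \ref{main-free}}
Let $V$ be a Weinstein manifold, exhausted by regular sublevel sets $\emptyset=Z_0\subset Z_1\subset\cdots$. Each inclusion $Z_i\subset Z_{i+1}$ is an exact embedding representing a morphism of $\fW(n)$. Starting from the empty map, Lemma \ref{strict} produces exact admissible embeddings $F_i\colon Z_i\to U(n)$, each extending the previous one. Their union is an injective local diffeomorphism $F\colon V\to U(n)$. It is exact because it is exact on each $Z_i$. Every regular sublevel set of $V$ is a sublevel set of some $Z_i$, so $F$ is a Weinstein embedding. \qed

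\subsection{Completing the sublevel sets}
Now let $n\ge3$, and let $V$ be a Weinstein manifold almost symplectomorphic to $\Int W$. Use the almost symplectomorphism to identify $V$ smoothly with $W\cup([0,\infty)\times\partial W)$. We choose regular sublevel sets $Z_i$ of $V$ and smooth domains $W_i=W\cup([0,r_i]\times\partial W)$, for $i\ge1$, which exhaust $V$ and satisfy
\[
Z_i\subset\Int W_i,\qquad W_i\subset\Int Z_{i+1}.
\]
The hypersurfaces $\partial W_i$ need not be related to the symplectic structure in any way. We regard $Q_i=W_i\setminus\Int Z_i$ as a cobordism from $\partial Z_i$ to $\partial W_i$.

\begin{lemma}\label{handles}
The cobordism $Q_i$ is built on $\partial Z_i$ from handles of index at most $n$.
\end{lemma}
\begin{proof}
Write $X^c=V\setminus\Int X$. The cobordism between $\partial Z_i$ and $\partial Z_{i+1}$ is Weinstein. Turning it upside down shows that $Z_i^c$ is obtained from $Z_{i+1}^c$ by attaching handles of index at least $n$. Hence the pair $(Z_i^c,Z_{i+1}^c)$ is $(n-1)$-connected. Consider the inclusions
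\[
(Z_i^c,W_{i+1}^c)\subset(Z_i^c,Z_{i+1}^c)\subset(Z_i^c,W_i^c).
\]
Their composition is a homotopy equivalence of pairs, and it factors through an $(n-1)$-connected pair. Thus $(Z_i^c,W_i^c)$ is $(n-1)$-connected, and so is its deformation retract $(Q_i,\partial W_i)$.

By Wall's theorem \cite{Wall}, a cobordism of dimension $d$ which is $r$-connected relative to one end, with $r\le d-4$, can be built on that end without handles of index at most $r$. Since $n\ge3$, this applies with $d=2n$ and $r=n-1$. The dual decomposition has the required indices.
\end{proof}

By Theorem \ref{h-principle}, the Weinstein structure of $V$ near $\partial Z_i$ extends to a flexible structure $Q_i^\flex$ on $Q_i$, in the formal class of the symplectic form $\omega_V$. We set
\[
V_i=Z_i\cup Q_i^\flex.
\]
This is a Weinstein structure on $W_i$ which has $Z_i$ as a sublevel set. It is an object of $\fW(W,J)$.

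\begin{lemma}\label{ladder}
There is a concordance $t_i\colon V_i\to V_{i+1}$ whose composition with the inclusion $Z_i\subset V_i$ is the class of the inclusion $Z_i\subset Z_{i+1}\subset V_{i+1}$.
\end{lemma}
\begin{proof}
Consider the Weinstein cobordism $G_i=V_{i+1}\setminus\Int Z_i$. Its underlying manifold is $Q_i$ with the collar $[r_i,r_{i+1}]\times\partial W$ attached. Its symplectic form equals $\omega_V$ on $Z_{i+1}\setminus Z_i$. On $Q_{i+1}$ the form is homotopic to $\omega_V$ relative to $\partial Z_{i+1}$. Hence the formal class of $G_i$ is that of $\omega_V$.

The cobordism $Q_i^\flex$, followed by a piece of symplectisation on the collar, is a flexible structure in the same formal class. By Theorem \ref{h-principle} it is relatively deformation equivalent to $(G_i)_\flex$. By Theorem \ref{simplify}, $G_i$ is therefore relatively deformation equivalent to $Q_i^\flex\circ T_i$, with $T_i$ smoothly trivial. Gluing $Z_i$ back in gives a deformation equivalence $e_i\colon V_i\circ T_i\simeq V_{i+1}$ with $[e_i]\circ\inc=\inc$ on $Z_i$. Take $t_i=[e_i]\circ\inc$.
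\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $U=U(W,J)$. We construct exact admissible embeddings $F_i\colon V_i\to U$ such that
\begin{equation}\label{compatible}
F_{i+1}|_{Z_i}=F_i|_{Z_i}.
\end{equation}
Applying richness to the inclusion $O=U_0\subset U$ and a concordance $O\to V_1$ gives an admissible embedding of $V_1$. The Liouville flow rescales it to an exact one, which we call $F_1$.

Suppose $F_i$ has been constructed. By richness there is an admissible $F'\colon V_{i+1}\to U$ such that $F'\circ t_i$ is isotopic to $F_i$. We rescale $F'$ to be exact. By Lemma \ref{ladder} the exact embeddings $F'|_{Z_i}$ and $F_i|_{Z_i}$ are isotopic. Lemma \ref{extension} gives a Hamiltonian diffeomorphism $h$ of $U$ taking the first to the second. Then $F_{i+1}=h\circ F'$ satisfies \eqref{compatible}.

The restrictions $F_i|_{Z_i}$ therefore assemble to an exact embedding $F\colon V\to U$. Each restriction is the composition of the Weinstein morphism $Z_i\to V_i$ with a concordance into some $U_k$. Hence $F$ is a Weinstein embedding.

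Finally, $F_2$ is a homotopy equivalence from $V_2=W_2$ to $U$, because it is admissible. Since $W_1\subset Z_2$, we have $F|_{W_1}=F_2|_{W_1}$. The inclusions of $W_1$ in $W_2$ and in $V$ are homotopy equivalences, so $F$ is one as well. \qed

\section{Subdomains and the wrapped Fukaya category}\label{sec:kernels}
In this section we attach a subcategory to each morphism of $\fL$. We also prove the two complements to Theorems \ref{main} and \ref{main-free} announced in the introduction.

\subsection{Results from Floer theory}
For a Weinstein domain $B$, let $\cW(B)$ be the idempotent complete triangulated envelope of the wrapped Fukaya category of $\widehat B$. Unless stated otherwise, it is $\Z/2$-graded with coefficients in $\F_2$. Lagrangians are exact and cylindrical at infinity. After a small perturbation we assume that the Liouville flow is Morse--Smale. A \emph{cocore} is the unstable manifold of a critical point of index $n$. We use the following facts.

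\begin{itemize}
\item[(W1)] A Lagrangian which is transverse to all stable manifolds is isomorphic to a twisted complex on the cocores of those critical points whose stable manifolds it meets. In particular, the cocores generate \cite[Theorem 1.1 and Proposition 9.3]{CDGG}; see also \cite{GPS}.
\item[(W2)] If $A$ is a regular sublevel set of $B$, then $\cW(A)$ is the idempotent completion of the quotient of $\cW(B)$ by the cocores of the critical points outside $A$. The quotient functor takes the other cocores to the cocores of $A$ \cite[Section 11]{GPS}.
\item[(W3)] We have $\cW(A\bs B)\simeq\cW(A)\times\cW(B)$, the factors being generated by the cocores of $A$ and of $B$. This follows from (W1) and invariance under subcritical handle attachment \cite{GPS}.
\item[(W4)] The Hochschild homology of $\cW(B)$ is isomorphic to the symplectic cohomology $SH^*(B)$ \cite[Theorem 1.4]{CDGG}. In particular, $SH^*(B)\ne0$ implies $\cW(B)\ne0$.
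\end{itemize}

For each $n\ge3$ we fix a Weinstein domain $\Sigma$ which is diffeomorphic to the ball and has $SH^*(\Sigma;\F_2)\ne0$. Such domains exist by \cite{McLean,AS}; see \cite[Chapter 17]{CE}.

\subsection{The kernel of a morphism}
\begin{dfn}
The \emph{kernel} $\cK(f)$ of a conformally exact embedding $f\colon A\to B$ is the thick subcategory of $\cW(B)$ generated by the Lagrangians in $\widehat B$ which are disjoint from $f(A)$.
\end{dfn}

\begin{lemma}\label{kernel}
The kernel depends only on the isotopy class of $f$. If $f$ is the inclusion of a regular sublevel set, then $\cK(f)$ is the thick subcategory generated by the cocores of the critical points outside $A$. In particular $\cK(\mathrm{id})=0$.
\end{lemma}
\begin{proof}
Let $f_t$ be an isotopy with factors $c_t$, and let $h$ be given by Lemma \ref{extension} with $N=\widehat B$. The diffeomorphism $\Psi=\psi_{\log c_1}\circ h\circ\psi_{-\log c_0}$ takes $f_0(A)$ to $f_1(A)$. A Lagrangian $L$ is invariant under the Liouville flow at infinity, so $L$ and $\Psi(L)$ are joined by a compactly supported exact Lagrangian isotopy. They are therefore isomorphic objects, and $\cK(f_0)=\cK(f_1)$.

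Now let $A$ be a sublevel set. The cocores of the critical points outside $A$ do not meet $A$, so they lie in $\cK(f)$. Conversely, let $L$ be disjoint from $A$. A small Hamiltonian perturbation makes it transverse to the stable manifolds and keeps it disjoint from $A$. The stable manifold of a critical point in $A$ is contained in $A$, so $L$ misses it. By (W1), $L$ is generated by the cocores of the critical points outside $A$.
\end{proof}

\begin{lemma}\label{composite}
Let $i\colon A\to P$ and $v\colon P\to B$ be Weinstein morphisms. Then $\cK(v)\subset\cK(v\circ i)$, with equality if and only if $\cK(i)=0$.
\end{lemma}
\begin{proof}
The inclusion holds for all morphisms of $\fL$, by definition. Consequently, precomposition with an isomorphism does not change the kernel. A deformation equivalence of the target induces a symplectomorphism of completions which is cylindrical at infinity, and this identifies the kernels. So we may assume that $A\subset P\subset B$ are sublevel sets.

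Let $D_1,\dots,D_r$ be the cocores in $\widehat B$ of the critical points in $P\setminus A$. By Lemma \ref{kernel}, $\cK(v\circ i)$ is generated by these together with $\cK(v)$. Equality therefore holds exactly when all $D_j$ vanish in $\cW(B)/\cK(v)$. By (W2), this means that the corresponding cocores of $P$ vanish in $\cW(P)$. Those cocores generate $\cK(i)$.
\end{proof}

\subsection{Two complements}
\begin{prop}\label{infinite type}
A rich tower is not exact symplectomorphic to the completion of a Liouville domain.
\end{prop}
\begin{proof}
Let $S$ be $\Sigma$ if the tower is $U(W,J)$, and $D^*S^n$ if it is $U(n)$. In both cases $SH^*(S;\F_2)\ne0$. Suppose the tower $U$ is identified with a completion $\widehat B$, and choose $k$ such that $U_k$ contains the skeleton of $B$.

The inclusion $U_k\subset U_k\bs S$ is a morphism of $\fC$. By Lemma \ref{strict}, the inclusion of $U_k$ in $U$ extends over $U_k\bs S$. After rescaling the Liouville form of $S$, we obtain an exact embedding $j\colon S\to\widehat B$ which misses the skeleton.

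The embeddings $j_t=\psi_t^B\circ j\circ\psi_{-t}^S$, $t\ge0$, are exact. Their images lie in $\psi_t^B(j(S))$, which leaves every compact set as $t\to\infty$. By Lemma \ref{extension}, $j(S)$ is Hamiltonian displaceable. An exactly embedded displaceable Liouville domain has vanishing symplectic cohomology \cite{Kang}, a contradiction.
\end{proof}

\begin{prop}\label{sum}
Let $X_1,X_2,\dots$ be connected Weinstein domains, for instance a list of all of them up to deformation. The plumbing of infinitely many copies of $T^*S^n$ along a half-infinite linear graph does not embed symplectically in $X_1\bs X_2\bs\cdots$.
\end{prop}
\begin{proof}
An embedding would give Lagrangian spheres $S_1,S_2,\dots$ in which consecutive spheres meet transversely once and all other pairs are disjoint. Any finite number of them lie in a finite sum $X_1\bs\cdots\bs X_k$.

The endomorphism ring $H^*(S^n;\F_2)$ of $S_a$ has no nontrivial idempotent. So $S_a$ belongs to a single factor $\cW(X_{j(a)})$ of the product in (W3). The index $j(a)$ is the only $j$ for which some cocore of $X_j$ has nonzero Floer cohomology with $S_a$, so it does not depend on $k$. Since $HF(S_a,S_{a+1})\ne0$, it is a constant $j$.

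Thus each $S_a$ has zero intersection number with the cocores of the other summands, and its homology class lies in $H_n(X_j)$. But the matrix $(S_a\cdot S_{b+1})_{1\le a,b\le N}$ is triangular with diagonal entries $\pm1$. Hence $H_n(X_j)$ has rank at least $N$ for every $N$, which is absurd.
\end{proof}

\section{Pushouts and upper bounds}\label{sec:pushouts}
In this section we prove Theorems \ref{no pushouts} and \ref{no joins}.

\subsection{Proof of Theorem \ref{no pushouts}}
Let $A=W\bs\Sigma$, and let $a\colon W\to A$ be the inclusion. It is a concordance because $\Sigma$ is smoothly a ball. Let $B=W\bs\Sigma_1\bs\Sigma_2$, with two copies of $\Sigma$ attached to $W$. Let $\kappa_1,\kappa_2\colon A\to B$ be the concordances with images $W\bs\Sigma_1$ and $W\bs\Sigma_2$. The cobordisms representing $\kappa_1\circ a$ and $\kappa_2\circ a$ differ only in the order of their handles. So the diagram $A\leftarrow W\to A$ is completed to a commutative square both by $(B,\kappa_1,\kappa_2)$ and by $(A,\mathrm{id},\mathrm{id})$.

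Suppose that $(P,i_1,i_2)$ has the existence part of the universal property, in either category. Then there are Weinstein morphisms $u\colon P\to A$ and $v\colon P\to B$ with
\[
u\circ i_1=u\circ i_2=\mathrm{id},\qquad v\circ i_1=\kappa_1,\qquad v\circ i_2=\kappa_2.
\]
For $j=1,2$ we have $\cK(u)\subset\cK(u\circ i_j)=\cK(\mathrm{id})=0$. Lemma \ref{composite} gives $\cK(i_j)=0$. Applying the same lemma to $v$, we obtain
\[
\cK(\kappa_1)=\cK(v)=\cK(\kappa_2).
\]
The cocores of $\Sigma_1$ lie in $\cK(\kappa_2)$, and hence in $\cK(\kappa_1)$. By Lemma \ref{kernel} and (W2) they vanish in $\cW(W\bs\Sigma_1)$. By (W3) it follows that $\cW(\Sigma)=0$. This contradicts (W4). \qed

\subsection{Proof of Theorem \ref{no joins}}
Let $n\ge5$ and $T=D^*S^n$. In this subsection wrapped Fukaya categories are $\Z$-graded and have integer coefficients. All domains below are homotopy equivalent to $S^n$ or to $S^n\vee S^n$, so their grading and orientation data are unique.

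We write $\mathcal D(X)$ for the derived category of all modules over $\cW(X)$. By \cite{Abouzaid} and (W1), $\mathcal D(T)$ is the derived category $D(\Z[x])$, where $x$ has degree $1-n$. By \cite{LS}, for each prime $p$ there is a Weinstein subdomain $T_p\subset T$ with smoothly trivial complement, whose wrapped Fukaya category is obtained from that of $T$ by inverting $p$. Thus $\mathcal D(T_p)=D(\Z[1/p][x])$. The flexible domain $T_\flex$ has vanishing symplectic cohomology \cite{MS}, and hence $\cW(T_\flex)=0$.

Consider the four domains
\[
A_2=T_2\bs T_\flex,\qquad A_3=T_3\bs T_\flex,\qquad B=T\bs T_\flex,\qquad B'=T_2\bs T_3.
\]
The concordances $T_p\to T$ show that $A_2,A_3\le B$. Theorem \ref{simplify} gives concordances $T_\flex\to T_p$, which show that $A_2,A_3\le B'$. We claim that no $P$ satisfies
\begin{equation}\label{between}
A_2\le P,\qquad A_3\le P,\qquad P\le B,\qquad P\le B'.
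\end{equation}
It follows that $A_2$ and $A_3$ have no least upper bound.

By (W2), a concordance $X\to Y$ gives a functor $\mathcal D(X)\to\mathcal D(Y)$, namely restriction along the quotient functor. This functor is $\Z$-linear and fully faithful, and it commutes with $-\otimes\Q$. Call a module $M$ \emph{rationally finite} if $H^*(M(L))\otimes\Q$ has finite total dimension for every object $L$. Restriction preserves this property.

Assume \eqref{between}. By (W3) we have $\mathcal D(A_p)=D(\Z[1/p][x])$ for $p=2,3$. Let $M_p$ be the module $\Z[1/p]$ on which $x$ acts by zero. It is rationally finite, $M_p\otimes\Q\ne0$, and its ring of degree zero endomorphisms is $\Z[1/p]$. Its image $N_p\in\mathcal D(P)$ has the same three properties. We compute
\[
H=\Hom^*_{\mathcal D(P)}(N_2\otimes\Q,\,N_3\otimes\Q)
\]
in two ways.

First embed $\mathcal D(P)$ in
\[
\mathcal D(B')=D(\Z[1/2][x])\times D(\Z[1/3][x]).
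\]
The ring $\Z[1/2]$ has no nontrivial idempotent, so $N_2$ lies in one factor. Multiplication by $3$ is invertible on every object of the second factor, but not on $N_2$. Thus $N_2$ lies in the first factor. In the same way $N_3$ lies in the second. Hence $H=0$.

Next embed $\mathcal D(P)$ in $\mathcal D(B)=D(\Z[x])$. Then $N_2\otimes\Q$ and $N_3\otimes\Q$ are differential graded $\Q[x]$-modules with nonzero finite dimensional cohomology. The algebra $\Q[x]$ is concentrated in nonpositive degrees and equals $\Q$ in degree zero. Truncation therefore gives a morphism from $N_2\otimes\Q$ to a shift of $\Q$ which is surjective on cohomology, by projecting the top cohomology group onto a line. It also gives a morphism from a shift of $\Q$ to $N_3\otimes\Q$ which is injective on cohomology, by including a line in the bottom cohomology group. After matching the shifts, their composition is nonzero on cohomology. Hence $H\ne0$.

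This contradiction proves the claim, and with it the theorem. \qed

\end{document}
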